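\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,mathrsfs,dsfont}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\1}{\mathds 1}
\newcommand{\cN}{\mathcal N}
\newcommand{\cG}{\mathcal G}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\curv}{\mathscr C}
\newcommand{\eF}{\epsilon_F}
\newcommand{\Ge}{G^\varepsilon}
\newcommand{\Vin}{V^{\rm in}}
\newcommand{\Oi}{O(L^{-\infty})}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\tr}{Tr}

\title[The Makov-Payne expansion for local defects]{The Makov-Payne expansion for local defects of arbitrary strength in the reduced Hartree-Fock model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the supercell energy of a local defect in an insulating crystal, in the reduced Hartree-Fock model. Canc\`es, Deleurence and Lewin showed that, at fixed Fermi level, this energy converges when the side $L$ of the supercell tends to infinity.

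We first determine the far field of an arbitrary compactly supported defect. It follows that the density induced by a charged defect is never integrable, contrary to a conjecture of Canc\`es and Lewin.

We then prove the Makov-Payne expansion of the supercell energy for every bound charge state, with explicit terms of order $L^{-1}$ and $L^{-3}$ and a remainder $O(L^{-4+\eta})$. No smallness, symmetry or nondegeneracy is assumed. We also obtain the rate of convergence for every Fermi level in the gap, and the thermodynamic limit for every prescribed charge.
\end{abstract}

\maketitle

Energies of point defects are usually computed in a periodic box of side $L$, where a charged defect interacts with its images. Leslie and Gillan \cite{LG} proposed that the resulting error is a Madelung energy of order $L^{-1}$, screened by the dielectric constant of the host. Makov and Payne \cite{MP} added multipole terms of order $L^{-3}$. These corrections and their anisotropic versions \cite{MH} are in routine use.

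In the reduced Hartree-Fock (rHF) model, Canc\`es, Deleurence and Lewin \cite{CDL} defined the energy of a defect $\nu$ in an infinite insulator. They proved that it is the limit of the supercell energies at fixed Fermi level, by a compactness argument which gives no rate. The closest result to ours is due to Gontier and Lahbabi \cite{GL}. For small compactly supported $\nu$ they derived the Leslie-Gillan term, with an error
$$O\big(\|\nu\|_{L^2}^3+\|\nu\|_{L^2}^2L^{-3}+\|\nu\|_{L^2}e^{-\alpha L}\big).$$
This settles the part of the energy which is quadratic in $\nu$. Since the cubic error does not decay with $L$, it gives no rate for a fixed defect. Neither work treats the supercell with a prescribed charge, which is the problem solved in practice.

Here we prove the expansion for the full nonlinear energy, for defects of any strength, up to and including the order $L^{-3}$. There are two obstacles. First, a large defect may have degenerate and partially filled eigenvalues at the Fermi level, so that the energy is not a smooth function of the potential. We use a trial potential which agrees exactly with the infinite-volume one near the defect, and never perturb these eigenvalues. Second, the nonlinear polarization decays only like $|x|^{-4}$, and a direct estimate of its contribution gives $L^{-3}\log L$. We show that its leading part cancels between opposite cells of the lattice, even if the crystal has no center of symmetry.

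Several ingredients come from elsewhere. The dielectric matrix of the rHF model was identified by Canc\`es and Lewin \cite{CL}. The screened Coulomb operator was analyzed by Bloch theory in \cite{GL} and by Canc\`es, Levitt and Thomas \cite{CLT}; Lemma \ref{lem:K} is a pointwise version of this analysis, in the spirit of Bloch-wave homogenization \cite{CV}. Deriving decay from a Green function and a quadratic residual, and splitting a defect into a core and a small tail, are known methods for atomistic and tight-binding models \cite{EOS,OT}. Sharp supercell rates for atomistic models are proved in \cite{BO}.

Section 1 recalls the models. Section 2 describes the far field of a defect, and Section 3 contains the main theorem. The proofs are collected in Section 4, except for the linear estimates on the screened kernel, which are in the appendix.

\section{The reduced Hartree-Fock model for a crystal with a defect}

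We work in the setting of \cite{CDL}. Let $\Gamma=[-1/2,1/2)^3$, $\Gamma^*=[-\pi,\pi)^3$ and $\Lambda_L=L\Gamma$, where $L$ is a positive integer. The periodic Coulomb kernel is
$$G_L(x)=\frac cL+\frac1{L^3}\sum_{k\in\frac{2\pi}L\Z^3\setminus\{0\}}\frac{4\pi}{|k|^2}e^{ik\cdot x},$$
with $c>0$ such that $\min G_1=0$. We denote by $D_L$ the associated bilinear form on $\Lambda_L$, and by $D$ the Coulomb form on $\R^3$.

The host has a smooth $\Z^3$-periodic nuclear density $\mu_{\rm per}$, with integer charge $Z\geq1$ per cell. Its rHF ground state \cite{CLL,CDL} is a spectral projector $P$, with density $\rho_0$, of
$$H=-\Delta/2+V_{\rm per},\qquad V_{\rm per}=(\rho_0-\mu_{\rm per})\star_\Gamma G_1\in C^\infty.$$
Throughout the paper we make two assumptions.

\medskip
\noindent\textbf{(A1)} \emph{The $Z$-th and $(Z+1)$-st bands of $H$ are separated by a gap $(\Sigma^+,\Sigma^-)$.}

\noindent\textbf{(A2)} \emph{The defect $\nu$ is a real function in $L^2(\R^3)$ with compact support.}

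\subsection{The infinite crystal}
Write $Q^{--}=PQP$ and $Q^{++}=(1-P)Q(1-P)$. Let $\mathcal K$ be the set of self-adjoint operators $Q$ with $-P\le Q\le1-P$ such that $(1-\Delta)^{1/2}Q$ is Hilbert-Schmidt and $(1-\Delta)^{1/2}Q^{\pm\pm}(1-\Delta)^{1/2}$ are trace-class. Such a $Q$ has a charge $\tr_0Q=\tr(Q^{++}+Q^{--})$, an energy $\tr_0(HQ)=\tr H(Q^{++}+Q^{--})$ in the form sense, and a density $\rho_Q\in L^2$ with $D(\rho_Q,\rho_Q)<\infty$. We set
$$\boxed{e(q)=\inf_{Q\in\mathcal K,\ \tr_0Q=q}\Big\{\tr_0(HQ)+\frac12D(\rho_Q-\nu,\rho_Q-\nu)\Big\}-\int\nu V_{\rm per}}$$
and $J(\eF)=\inf_q\,(e(q)-\eF q)$.

By \cite[Thm 2]{CDL}, for each $\eF\in(\Sigma^+,\Sigma^-)$ the problem $J(\eF)$ has a minimizer $\bar Q$, and every minimizer satisfies
\begin{equation}\label{scf}
\bar\gamma:=P+\bar Q=\1(H+V<\eF)+\delta,\qquad V=(\rho_{\bar Q}-\nu)*|\cdot|^{-1}.
\end{equation}
Here $0\le\delta\le\Pi$, and $\Pi$ is the finite rank projector on $\ker(H+V-\eF)$.

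We say that $q$ is a \emph{bound charge} if $q=\tr_0\bar Q$ for such an $\eF$ and such a $\bar Q$. By \cite[Thm 3]{CDL} and the first step of its proof, $e$ is convex with slopes in $[\Sigma^+,\Sigma^-]$, and $q$ is bound exactly when $e$ has a subgradient in $(\Sigma^+,\Sigma^-)$ at $q$. The charges for which $e(q)$ has a minimizer form a closed interval on which $e$ is strictly convex. All of them are therefore bound, except possibly the endpoints.

\subsection{The supercell model}
Let $\nu_L$ be the $L\Z^3$-periodization of $\nu$. We denote by $I^\nu_L(q)$ the infimum of
$$\tr(-\tfrac12\Delta\gamma)+\tfrac12D_L(\rho_\gamma-\mu_{\rm per}-\nu_L,\rho_\gamma-\mu_{\rm per}-\nu_L)$$
over the operators $0\le\gamma\le1$ on $L^2_{\rm per}(\Lambda_L)$ with $\tr\gamma=ZL^3+q$. The supercell energies of the defect are
$$\boxed{e_L(q)=I_L^\nu(q)-I_L^0(0),\qquad J_L(\eF)=\inf_q\,(e_L(q)-\eF q).}$$
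In this notation, Theorems 4 and 5 of \cite{CDL} give
\begin{equation}\label{CDL5}
\lim_{L\to\infty}J_L(\eF)=J(\eF)\qquad\text{for all }\eF\in(\Sigma^+,\Sigma^-).
\end{equation}

\section{The far field of a defect}

Let $\chi$ be the independent-particle polarizability of the host, that is, the linear response of the density to a potential. It is a nonpositive operator \cite[Prop.~2]{CL}; its kernel is recalled in \eqref{chi}. Define
$$A=-\frac{\Delta}{4\pi}-\chi,\qquad A_k=e^{-ik\cdot x}Ae^{ik\cdot x}\ \text{ on }L^2_{\rm per}(\Gamma).$$
For small $k$, the lowest eigenvalue $\lambda(k)$ of $A_k$ is simple (see the appendix). Let $u_k$ be the normalized eigenvector with positive mean. Then
\begin{equation}\label{bloch}
\begin{split}
4\pi\lambda(k)&=k\cdot\varepsilon k+\lambda_4(k)+O(|k|^6),\\
u_k&=1+ik\cdot w_1-k\cdot w_2k+O(|k|^3).
\end{split}
\end{equation}
The symmetric matrix $\varepsilon\geq1$ is the macroscopic dielectric matrix, and $\lambda_4$ is a quartic form. The vector $w_1$ and the symmetric matrix $w_2$ are real periodic $C^1$ functions. We introduce the corrected monomials
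$$m_1=x+w_1,\qquad m_2=\tfrac12\big(x\otimes x+x\otimes w_1+w_1\otimes x\big)+w_2,$$
and the macroscopic Green function $\Ge(x)=(\det\varepsilon)^{-1/2}(x\cdot\varepsilon^{-1}x)^{-1/2}$. For a vector $v$, the notation $\nabla m_1\,v$ means $\sum_iv_i\nabla (m_1)_i$.

Let $B_R$ be the ball of radius $R$ centered at $0$. We fix a smooth radial function $0\le\zeta\le1$, equal to $1$ on $B_1$ and supported in $B_2$, and write $\zeta_R=\zeta(\cdot/R)$.

\begin{theorem}[Far field and multipoles]\label{thm:far}
Let $\eF\in(\Sigma^+,\Sigma^-)$ and let $\bar Q$, $V$ be as in \eqref{scf}. Define the net charge and the effective source of the defect by
$$\kappa=\tr_0\bar Q-\int\nu,\qquad s=AV=\rho_{\bar Q}-\nu-\chi V.$$

\noindent i) We have $\int s=\kappa$. As $|x|\to\infty$, $s=O(|x|^{-4})$ and
\begin{equation}\label{far}
V=\kappa\Ge+O\Big(\frac{\log|x|}{|x|^2}\Big),\qquad
\nabla V=\kappa\nabla m_1\nabla\Ge+O\Big(\frac{\log|x|}{|x|^3}\Big).
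\end{equation}

\noindent ii) The dipole and quadrupole moments $p_i=\lim_{R\to\infty}\int\zeta_R\,m_i\,s$, $i=1,2$, exist.

\smallskip
\noindent iii) If $\kappa\ne0$, then $\rho_{\bar Q}\notin L^1(\R^3)$.
\end{theorem}

\begin{remark}\rm
Assertion iii) was proved in \cite[Thm 2]{CL} for small defects in anisotropic crystals. It was conjectured there that $\rho_{\bar Q}$ is integrable when the crystal is isotropic. The obstruction is the corrector $w_1$, which is never constant.
\end{remark}

\section{Thermodynamic limit of the supercell model}

If $f$ is smooth on $\R^3\setminus\{0\}$ and homogeneous of degree $\geq-2$, the distribution
$$\cZ[f](\xi)=\sum_{k\in2\pi\Z^3\setminus\{0\}}f(k)e^{ik\cdot\xi}-\int_{\R^3}f(k)e^{ik\cdot\xi}\frac{dk}{(2\pi)^3}$$
is a smooth function on $(-1,1)^3$. We need two even functions, which depend only on the host:
$$g=\cZ\Big[\frac{4\pi}{k\cdot\varepsilon k}\Big],\qquad h=\cZ\Big[-\frac{4\pi\lambda_4(k)}{(k\cdot\varepsilon k)^2}\Big].$$
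With $\kappa,p_1,p_2$ as in Theorem \ref{thm:far}, and a colon for the contraction of matrices, set
\begin{equation}\label{mb}
\mathfrak m=c+g(0),\qquad b=\Big(\kappa p_2-\frac12p_1\otimes p_1\Big):\nabla^2g(0)+\frac{h(0)}2\kappa^2.
\end{equation}

\begin{theorem}[Makov-Payne expansion]\label{thm:main}
Let $\eF\in(\Sigma^+,\Sigma^-)$, let $\bar Q$, $V$ be as in \eqref{scf}, and let $q=\tr_0\bar Q$.

\smallskip
\noindent i) {\rm (Prescribed bound charge).} For every $\eta>0$,
\begin{equation}\label{main}
\boxed{e_L(q)=e(q)+\frac{\mathfrak m\,\kappa^2}{2L}+\frac b{L^3}+O(L^{-4+\eta}).}
\end{equation}
If $\gamma_L$ is a minimizer of $I_L^\nu(q)$ and $V_L=(\rho_{\gamma_L}-\rho_0-\nu_L)\star_{\Lambda_L}G_L$, then $\nabla V_L=\nabla V+O(L^{-2})$ in $L^2(B_R)$ for every $R$.

\smallskip
\noindent ii) {\rm (Prescribed Fermi level).} One has
\begin{equation}\label{mainGC}
\boxed{J_L(\eF)=J(\eF)+\frac{\mathfrak m\,\kappa^2}{2L}+O(L^{-2}).}
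\end{equation}
If $\eF$ is not an eigenvalue of $H+V$, the remainder is $bL^{-3}+O(L^{-4+\eta})$.

\smallskip
\noindent iii) {\rm (Arbitrary charge).} For every $q'\in\R$, $e_L(q')\to e(q')$.
\end{theorem}

\begin{remark}\rm
At fixed charge, the constant $c$ only adds $c\kappa^2/(2L)$ to the energy. Thus \eqref{main} also holds with the usual convention $c=0$. If moreover $\varepsilon$ is scalar, it reads
$$e_L(q)-e(q)=-\frac{\alpha_{\rm M}\kappa^2}{2\varepsilon L}+\frac{2\pi}{3\varepsilon L^3}\big(2\kappa\,{\rm tr}\,p_2-|p_1|^2\big)+\frac{h(0)\kappa^2}{2L^3}+O(L^{-4+\eta}),$$
where $\alpha_{\rm M}\approx2.837$ is the Madelung constant. This has the form proposed in \cite{LG,MP}. The theorem specifies which moments must be used. The term $h(0)$ comes from the dependence of screening on the wavelength.
\end{remark}

The next result shows that the terms above are really present, and that \eqref{main} does not extend to charges which are not bound.

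\begin{proposition}[Optimality]\label{prop:opt}\

\noindent a) For every host there is a smooth defect with $\kappa=0$ and $b\neq0$.

\noindent b) If $\delta$ has an eigenvalue in $(0,1)$ and $\mathfrak m\kappa\ne0$, the remainder in \eqref{mainGC} is at most $-c'L^{-2}$ for some $c'>0$ and all large $L$.

\noindent c) For $\nu=0$, one has $e_L(1)=e(1)+c/(2L)+O(L^{-2})$, with no Madelung term.
\end{proposition}

We do not determine the rate in iii) for general unbound charges, and we do not treat crystals without a gap.

\section{Proof of the main results}

We fix $\eF$, $\bar Q$ and $\eta\in(0,1/4)$. Constants never depend on $L$, and $\Oi$ means $O(L^{-n})$ for all $n$. We write $\ps x=(1+|x|^2)^{1/2}$ and $\ps{f_1,f_2}=\int f_1f_2$. Integrals and norms are taken over $\R^3$, or over $\Lambda_L$ when the functions are $L\Z^3$-periodic.

\subsection{Useful estimates}

\subsubsection{Locality of the response}
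Since $\rho_{\bar Q}-\nu$ is in $L^2$ and has finite Coulomb energy, $\widehat V\in L^1$ and $\nabla V\in H^1$. Thus $V$ is continuous and vanishes at infinity. Choose $d>0$ such that $[\eF-4d,\eF+4d]$ lies in the gap and contains no spectrum of $H+V$, except possibly $\eF$. Let $\curv$ be the circle with diameter $[\inf\sigma(H)-\|V\|_\infty-4d,\ \eF-2d]$, and let $\curv'$ be the circle of center $\eF$ and radius $2d$. We abbreviate $(2i\pi)^{-1}\int_\curv dz$ by $\oint$.

A real potential $U$ is called \emph{small} if $\|U\|_\infty\le d$. Let $R_U=(z-H-U)^{-1}$. For some $\alpha>0$, the Combes-Thomas estimate \cite{CT} gives
\begin{equation}\label{CT}
|R_U(x,y)|\le C\,\frac{e^{-\alpha|x-y|}}{|x-y|},
\end{equation}
uniformly for $z\in\curv\cup\curv'$ and for $U$ small or $U=V$. (The usual $L^2$ bound becomes pointwise by expanding on both sides around $(1-\Delta/2)^{-1}$, whose kernel is square-integrable with an exponential weight.) For small $U$, let $\rho_U$ be the density of the projector $P_U=\oint R_U$. We shall use two consequences of \eqref{CT}.

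\smallskip
\noindent\textbf{(L1)} If two small potentials agree on a ball of radius $R$ around $x$, their resolvent kernels at $(x,y)$ differ by $O(e^{-\alpha R/4-\alpha|x-y|/2})$, by the resolvent identity. Hence their densities at $x$, and the local quantities $r$ and $T$ defined below, differ by exponentially small terms.

\smallskip
\noindent\textbf{(L2)} If $U$ is small and $L\Z^3$-periodic, the resolvent on $L^2_{\rm per}(\Lambda_L)$ has the kernel $R^L_U(x,y)=\sum_{n\in\Z^3}R_U(x,y+Ln)$. Hence $P_U^L=\oint R_U^L$ has density $\rho_U+\Oi$. Its rank is $ZL^3$, by continuity in $U$.

\smallskip
The differential of $U\mapsto\rho_U$ has the real symmetric kernel
\begin{equation}\label{chi}
\chi_U(x,y)=\oint R_U(x,y)R_U(y,x),\qquad\chi=\chi_0.
\end{equation}
We denote by $\chi'_U[f]$ and $\chi_U''[f_1,f_2]$ its derivatives in $U$, computed with the rule $R_U'[f]=R_UfR_U$. By \eqref{CT}, they make sense for $f$ of polynomial growth. Define
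\begin{gather*}
r(U)=\rho_U-\rho_0-\chi U,\qquad [f](x)=\sup_ye^{-\alpha|x-y|/10}|f(y)-f(x)|,\\
T_U(f_1,f_2,f_3)(x)=-\frac12\int_{\R^3}\chi_U'[f_1](x,y)\,\big(f_2(y)-f_2(x)\big)\big(f_3(y)-f_3(x)\big)\,dy.
\end{gather*}

\begin{lemma}\label{lem:loc}
For small $U$, we have pointwise
\begin{gather*}
|r(U)|\le C[U]^2,\qquad |T_U(f_1,f_2,f_3)|\le C[f_1][f_2][f_3],\\
|(T_U-T_0)(f_1,f_2,f_3)|\le C[U][f_1][f_2][f_3].
\end{gather*}
Moreover, on $\R^3$ and in the periodic case,
$$\Big|\int T_U(f_1,f_2,f_3)\Big|\le C\big\|[f_1][f_2]\big\|_2\|\nabla f_3\|_2,\qquad|\ps{f_1,Af_2}|\le C\|\nabla f_1\|_2\|\nabla f_2\|_2.$$
\end{lemma}

\begin{proof}
Adding a small constant to $U$ does not change $P_U$. Hence $\chi_U1=0$ and $\chi'_U[f]1=0$, and the kernels $\chi_U'$, $\chi_U''$ vanish when one of their arguments is constant. At the point $(x,y)$ we may therefore replace each argument $f$ by $f-f(x)$. With $\mathsf k(x)=|x|^{-2}e^{-\alpha|x|/2}$, the bound \eqref{CT} gives
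\begin{gather*}
|\chi_U(x,y)|\le C\mathsf k(x-y),\qquad|\chi_U'[f](x,y)|\le C[f](x)\,\mathsf k(x-y),\\
|\chi_U''[f_1,f_2](x,y)|\le C[f_1](x)[f_2](x)\,\mathsf k(x-y).
\end{gather*}
The pointwise estimates follow, the first one from Taylor's formula
\begin{equation}\label{rtaylor}
r(U)(x)=\int_0^1(1-t)\int\chi'_{tU}[U](x,y)\big(U(y)-U(x)\big)\,dy\,dt.
\end{equation}
For the last two, use $\|f(\cdot+v)-f\|_2\le|v|\,\|\nabla f\|_2$ and the identity
$\ps{f_1,\chi f_2}=-\frac12\iint\chi(x,y)(f_1(y)-f_1(x))(f_2(y)-f_2(x))$.
\end{proof}

Let $\cN(U)=\int_0^1\ps{U,r(tU)}\,dt$. Since $\chi_{tU}$ is symmetric, the derivative of $\cN$ in a direction $W$ is $\int_0^1\frac d{dt}\big(t\ps{W,r(tU)}\big)dt=\ps{W,r(U)}$. Suppose that $U$ and $U+W$ are small, and put $U_t=U+tW$. Taylor's formula and symmetrization in $(x,y)$ give
\begin{align}
\ps{f,r(U)}&=\int_0^1(1-t)\Big(\int T_{tU}(U,U,f)\Big)dt,\label{id1}\\
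\ps{f,r(U+W)-r(U)}&=\int_0^1\!\!\int_0^1\Big(\int T_{\tau U_t}(U_t,W,f)\Big)d\tau\,dt,\label{id2}
\end{align}
\begin{multline}\label{id3}
\cN(U+W)-\cN(U)-\ps{W,r(U)}\\=\int_0^1\!\!\int_0^1(1-t)\Big(\int T_{\tau U_t}(U_t,W,W)\Big)d\tau\,dt.
\end{multline}
In all our applications, the integrals involved converge absolutely by the above kernel bounds.

\subsubsection{Cancellation between opposite cells}
A \emph{weight} is an even positive function $a$ such that $a(x)\le C\ps{x-y}^na(y)$ for some $C,n$. Given weights $a,a'$, we say that $f$ is \emph{of type} $(a,a')$ if $|\nabla f|\le Ca$ and
$$\nabla f=\sum_i\phi_iv_i+O(a').$$
Here the sum is finite, the $v_i$ are bounded $\Z^3$-periodic vector fields, and the $\phi_i$ are \emph{odd} functions with $|\nabla\phi_i|\le Ca'$. When these objects depend on $L$, all constants are required to be uniform.

\begin{lemma}\label{lem:par}
Let $f_i$ be of type $(a_i,a_i')$ for $i=1,2,3$. Let $U$ be small, with $|\nabla U|\le Ca_0$ for a weight $a_0$. Then, for all $j\in\Z^3$,
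\begin{multline*}
\Big|\Big(\int_{\Gamma+j}+\int_{\Gamma-j}\Big)T_U(f_1,f_2,f_3)\Big|\\
\le C\big(a_0a_1a_2a_3+a_1'a_2a_3+a_1a_2'a_3+a_1a_2a_3'\big)(j).
\end{multline*}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:loc}, replacing $T_U$ by $T_0$ costs the first term. Let $f^\pm=f(\cdot\pm j)$. If $f$ is of type $(a,a')$, then
$$\nabla(f^++f^-)(x)=\sum_i\big(\phi_i(j+x)-\phi_i(j-x)\big)v_i(x)+O\big(\ps x^na'(j)\big).$$
Hence $[f^++f^-]\le Ca'(j)$ and $[f^\pm]\le Ca(j)$ on $\Gamma$. Since $T_0$ commutes with lattice translations, we have to bound the integral over $\Gamma$ of $T_0(f_1^+,f_2^+,f_3^+)+T_0(f_1^-,f_2^-,f_3^-)$. By trilinearity this equals
$$T_0(f_1^++f_1^-,f_2^+,f_3^+)-T_0(f_1^-,f_2^++f_2^-,f_3^+)+T_0(f_1^-,f_2^-,f_3^++f_3^-),$$
and Lemma \ref{lem:loc} applies to each term.
\end{proof}

\subsubsection{The screened Coulomb kernel}
By Lemma \ref{lem:loc} and $\chi\le0$, the operator $A$ is an isomorphism from $\dot H^1(\R^3)$ to its dual. Its inverse $K$ satisfies $0\le\ps{f,Kf}\le D(f,f)$. For an $L\Z^3$-periodic $f$ with mean $\overline f$, let $K_Lf$ be the periodic solution with zero mean of $A\Psi=f-\overline f$. The following lemma is proved in the appendix.

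\begin{lemma}\label{lem:K}
a) One has $|K(x,y)|\le C|x-y|^{-1}$ and $|\nabla_xK(x,y)|\le C|x-y|^{-2}$. For $|x-y|\geq1$,
\begin{align*}
K(x,y)&=\Ge(x-y)+O(|x-y|^{-2}),\\
\nabla_xK(x,y)&=\nabla m_1(x)\nabla\Ge(x-y)+O(|x-y|^{-3}).
\end{align*}
b) For $\xi=(x-y)/L\in[-\frac34,\frac34]^3$, one has $K_L-K=M+\Oi$, also after applying $\nabla_x$. The kernel $M$ is real and symmetric, and
\begin{multline}\label{M}
M(x,y)=\frac{g(\xi)}L+\frac{(w_1(x)-w_1(y))\cdot\nabla g(\xi)}{L^2}\\
+\frac{\big(w_2(x)+w_2(y)-w_1(x)\otimes w_1(y)\big):\nabla^2g(\xi)+h(\xi)}{L^3}+O(L^{-4}).
\end{multline}
The last error remains $O(L^{-4})$ after applying $\nabla_x$, $\nabla_y$ or $\nabla_x\nabla_y$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:far}: the far field}

\subsubsection*{\bf Step 1: \textit{The total charge}}
Write $V=\Vin+U$ with $\Vin=\zeta_{R_0}V$. We choose $R_0$ so large that $\nu$ is supported in $B_{R_0/2}$, $\|U\|_\infty\le d/2$ and $\|P_U-P\|<1$. From now on $U$ denotes this potential.

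The operator $R_V-R_U=R_U\Vin R_V$ is trace-class, and its kernel is $O(e^{-\alpha(|x|+|y|)})$. Its Cauchy integral over $\curv'$ is $\Pi$. Hence $\bar\gamma-P_U=\oint(R_V-R_U)+\delta$ is trace-class, with a bounded and exponentially decaying density $\rho^{\rm in}$. The operator $P_U-P=\bar Q-(\bar\gamma-P_U)$ is then a Hilbert-Schmidt difference of projectors with norm less than one, so that $\tr_0(P_U-P)=0$ \cite[Sect.~3.1]{CDL}. Therefore $\int\rho^{\rm in}=\tr_0\bar Q$. Since $\chi1=0$, we obtain
\begin{equation}\label{s}
s=s_0+r(U),\qquad s_0:=\rho^{\rm in}-\nu-\chi\Vin,\qquad\int s_0=\kappa.
\end{equation}
The function $s_0+\nu$ is bounded and decays exponentially.

The oscillation of $U$ on a unit ball is controlled by the $H^1$ norm of $\nabla U$ on that ball. Chaining such balls gives
\begin{equation}\label{osc}
[U]^2\le Ce^{-\alpha|\cdot|/10}*\big(|\nabla U|^2+|\nabla^2U|^2\big).
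\end{equation}
Thus $[U]\in L^2\cap L^\infty$, and $[U]$ vanishes at infinity. In particular $r(U)\in L^1\cap L^\infty$. Formula \eqref{id1} with $f=1$ gives $\int r(U)=0$, whence $\int s=\kappa$.

\subsubsection*{\bf Step 2: \textit{Decay}}
Since $V\in\dot H^1$ and $s\in L^1\cap L^2$, we have $V=Ks$. Lemmas \ref{lem:loc} and \ref{lem:K} give
$$|\nabla U(x)|\le C\ps x^{-2}+C\int\frac{[U](y)^2}{|x-y|^2}\,dy.$$
Let $\varphi_n=\min(\ps x^2,n)$ and $C_n=\sup\varphi_n|\nabla U|$, which is finite. Uniformly in $n$, we have $[U]\le CC_n/\varphi_n$ and $\varphi_n(x)/\varphi_n(y)\le2+2|x-y|^2\ps y^{-2}$. Splitting the integral at $|y|=R$, we find
$$C_n\le C(R)+CC_n\sup_x\int_{|y|>R}\big(|x-y|^{-2}+\ps y^{-2}\big)[U](y)\,dy.$$
The supremum tends to zero as $R\to\infty$, because $|\cdot|^{-2}\in L^1+L^2$. So $C_n$ is bounded. This proves $|\nabla U|\le C\ps x^{-2}$, and then $|r(U)|\le C\ps x^{-4}$.

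We return to $\nabla V(x)=\int\nabla_xK(x,y)s(y)\,dy$ for large $x$. The region $|y|>|x|/2$ contributes $O(|x|^{-3})$ and carries a charge $O(|x|^{-1})$. In its complement,
$$\nabla_xK(x,y)=\nabla m_1(x)\nabla\Ge(x)+O(\ps y|x|^{-3}).$$
This gives the second formula in \eqref{far}. The first is obtained in the same way. As a consequence, uniformly for large $R$,
\begin{equation}\label{types}
\begin{array}{l}
U\text{ and }\zeta_RU\text{ are of type }(\ps x^{-2},\ps x^{-3+\eta}),\\[2pt]
(1-\zeta_R)U\text{ is of type }\big((R+|x|)^{-2},(R+|x|)^{-3+\eta}\big).
\end{array}
\end{equation}

\subsubsection*{\bf Step 3: \textit{The moments}}
Let $U_*$ be $U$ or $\zeta_RU$. Let $f$ be of type $(\ps x\omega,\omega)$ for a weight $\omega$, with compact support if $U_*=U$. We decompose \eqref{id1} into cells and average the cells $j$ and $-j$. Lemma \ref{lem:par} gives
\begin{equation}\label{cells}
\ps{f,r(U_*)}=\sum_{j\in\Z^3}t_j(U_*,f),\qquad|t_j(U_*,f)|\le C\ps j^{-4+\eta}\omega(j).
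\end{equation}
The functions $m_i$ and $\zeta_Rm_i$ are of type $(\ps x,1)$, uniformly in $R$. By dominated convergence, $p_i$ exists and equals $\ps{m_i,s_0}+\sum_jt_j(U,m_i)$. By (L1), replacing $U$ by $\zeta_RU$ changes the terms with $|j|\le R/2$ by an exponentially small amount. Hence
\begin{equation}\label{mom}
\ps{m_i,s_0+r(\zeta_RU)}=p_i+O(R^{-1+\eta}).
\end{equation}

\subsubsection*{\bf Step 4: \textit{Non-integrability}}
We first show that $w_1$ is not constant. Differentiating $A(e^{ik\cdot x}u_k)=\lambda(k)e^{ik\cdot x}u_k$ at $k=0$ gives $Am_1=0$. A constant $w_1$ would thus imply $\chi x_1=0$. Now $\chi x_1$ is the density of $Q_1=\oint R_0x_1R_0$, where $R_0=(z-H)^{-1}$. This operator commutes with lattice translations, has a smooth kernel with exponential off-diagonal decay, and satisfies $[H,Q_1]=[P,x_1]$. The cyclicity of the trace per cell $\underline{\tr}$ gives the sum rule
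$$\int_\Gamma(\partial_1V_{\rm per})\,\chi x_1=\underline{\tr}\big([\partial_1,H]Q_1\big)=\underline{\tr}\big(\partial_1[P,x_1]\big)=-Z,$$
since $[P,x_1]$ has the kernel $(y_1-x_1)P(x,y)$. So $\chi x_1\ne0$.

We can therefore choose a smooth periodic $\phi$ such that the vector $v$ with components $v_i=\int_\Gamma\nabla\phi\cdot\nabla(m_1)_i=\int_\Gamma\nabla\phi\cdot\nabla(w_1)_i$ is nonzero. Choose also $f\in C_c^\infty(\R^3\setminus\{0\})$ with $\int f\,v\cdot\nabla\Ge=1$. By \eqref{far} and averaging over the cells,
$$4\pi\int(\rho_{\bar Q}-\nu)\,\phi f(\cdot/R)=\int\nabla V\cdot\nabla\big(\phi f(\cdot/R)\big)=\kappa R+o(R).$$
If $\rho_{\bar Q}\in L^1$ the left-hand side is bounded, which forces $\kappa=0$.\qed

\subsection{Proof of Theorem \ref{thm:main}: the Makov-Payne expansion}

We construct a trial potential $\Phi$ and a trial state $\gamma^*$ in the supercell, compute the energy of $\gamma^*$, and show that it is almost minimal.

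Let $\sigma_\gamma=\rho_\gamma-\rho_0-\nu_L$ and
$$\cG(\gamma)=\tr H(\gamma-P_0^L)+\frac12D_L(\sigma_\gamma,\sigma_\gamma)-\int\nu V_{\rm per}.$$
Since $(\rho_0-\mu_{\rm per})\star_{\Lambda_L}G_L=V_{\rm per}$, the supercell functional differs from $\cG$ by a constant which depends only on $L$ and the host. For $\nu=0$ and $\tr\gamma=ZL^3$ we have $\cG\geq0$, and $\cG(P^L_0)=\Oi$ by (L2). Thus, uniformly in $q'$,
\begin{equation}\label{eL}
e_L(q')=\inf\{\cG(\gamma),\ \tr\gamma=ZL^3+q'\}+\Oi.
\end{equation}
We write $D_L(\sigma,\sigma)=\|\sigma\|_L^2+\frac cL(\int\sigma)^2$. The seminorm $\|\sigma\|_L$ is the supremum of $\sqrt{4\pi}\ps{f,\sigma}$ over periodic $f$ with $\overline f=0$ and $\|\nabla f\|_2\le1$. Its bilinear form is denoted by $(\cdot,\cdot)_L$.

\subsubsection*{\bf Step 1: \textit{The trial potential}}
Put
$$\tilde\zeta=\zeta_{L/16},\qquad\tilde U=\tilde\zeta U,\qquad\tilde V=\tilde\zeta V=\Vin+\tilde U,\qquad\tilde s=s_0+r(\tilde U).$$
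Then $\int\tilde s=\kappa$, and $\tilde s$ and $[\tilde U]$ are exponentially small outside $B_{L/6}$. We identify functions concentrated in $B_{L/6}$ with their periodizations. By (L1), periodizing before or after applying $r$ or $\cN$ makes a difference $\Oi$. By (L1), Lemma \ref{lem:loc} and \eqref{id2},
\begin{equation}\label{stilde}
\begin{gathered}
|s-\tilde s|\le C(L+|x|)^{-4},\\
D(s-\tilde s,s-\tilde s)\le C\int\ps x^{-4}(L+|x|)^{-4}dx\le CL^{-4}.
\end{gathered}
\end{equation}

Define the periodic functions $\Psi=K_L\tilde s$ and $W_0=\Psi-\tilde V$. On $\Lambda_L$, Lemma \ref{lem:K} gives
$$W_0=(1-\tilde\zeta)V+K(\tilde s-s)+M\tilde s+\Oi,$$
also for the gradients. Here and below, $M$ is integrated over $B_{L/4}$ only. By \eqref{stilde}, $K(\tilde s-s)$ is $O(L^{-2})$ and its gradient is $O(L^{-3})$. We now use \eqref{far}, \eqref{M} and $\int\ps y|\tilde s|\le C\log L$. They give $\|W_0\|_\infty\le C/L$, $W_0(0)=\kappa g(0)/L+O(L^{-2+\eta})$, and
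$$\nabla W_0=\kappa\nabla m_1\Big((1-\tilde\zeta)\nabla\Ge+L^{-2}\nabla g(x/L)\Big)-\kappa\Ge\nabla\tilde\zeta+O(L^{-3+\eta}).$$
The field in parentheses is odd. It extends to a smooth periodic field, because $\Ge+g$ is the restriction of a $\Z^3$-periodic function. So $W_0$ is of type $(L^{-2},L^{-3+\eta})$.

Let $\ell=L^\eta$. Since $\nabla g(0)=0$, we have $|\nabla W_0|\le CL^{-3+\eta}$ on $B_{2\ell}$. We flatten $W_0$ near the defect by setting, on $\Lambda_L$,
$$W=(1-\zeta_\ell)\big(W_0-W_0(0)\big),\qquad U'=\tilde U+W,\qquad\Phi=\tilde V+W=\Vin+U'.$$
Then $\Phi=V$ and $U'=U$ on $B_\ell$, and $U'$ is small for large $L$. The field $\nabla(W-W_0)$ is $O(L^{-3+\eta})$ and is supported in $B_{2\ell}$. Hence $W$ is also of type $(L^{-2},L^{-3+\eta})$, and
\begin{equation}\label{flat}
\|\nabla(\Phi-\Psi)\|_2^2\le CL^{-6+5\eta}\le CL^{-4}.
\end{equation}
Since $\overline\Psi=0$, we also have
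\begin{equation}\label{beta}
\beta_L:=\frac{c\kappa}L-\overline\Phi=\frac{\mathfrak m\kappa}L+O(L^{-2+\eta}).
\end{equation}

\subsubsection*{\bf Step 2: \textit{The trial state}}
Let $B=B_{2R_0}$ and $z\in\curv\cup\curv'$. On $L^2(B)$, the operator $1-\1_BR_U\Vin$ has the bounded inverse $1+\1_BR_V\Vin$, and
$$R_V-R_U=R_U\Vin(1-\1_BR_U\Vin)^{-1}\1_BR_U.$$
By (L1) and (L2), $R^L_{U'}(x,y)=R_U(x,y)+\Oi$ when one variable is in $B$ and the other is in $\Lambda_L$. So $1-\1_BR^L_{U'}\Vin$ is invertible for large $L$. Therefore $z$ is in the resolvent set of $H_\Phi=H+\Phi$ on $L^2_{\rm per}(\Lambda_L)$, and the same formula holds for its resolvent $R^L_\Phi$. We obtain
\begin{equation}\label{core}
R^L_\Phi-R^L_{U'}=R_V-R_U+\Oi,
\end{equation}
uniformly as kernels on $\Lambda_L^2$.

Let $P_-$, $\Pi_L$ and $P_+$ be the spectral projectors of $H_\Phi$ below, in and above the interval $[\eF-2d,\eF+2d]$. Integrating \eqref{core} over $\curv'$ against $1$ and $z-\eF$ gives
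$$\Pi_L=\Pi+\Oi,\qquad(H_\Phi-\eF)\Pi_L=\Oi.$$
In particular $\Pi_L$ and $\Pi$ have the same rank. Apply $\Pi_L$ to the eigenfunctions of $\delta$, restricted to $\Lambda_L$, then orthonormalize them and keep the same eigenvalues. This yields $0\le\delta_L\le\Pi_L$ with $\delta_L=\delta+\Oi$. We set $\gamma^*=P_-+\delta_L$.

Integrating \eqref{core} over $\curv$ against $1$ and $z$, we get
\begin{equation}\label{trial}
\begin{split}
\rho_{\gamma^*}&=\rho_{U'}+\rho^{\rm in}+\Oi,\\
\tr(H_\Phi\gamma^*)&=\tr\big((H+U')P^L_{U'}\big)+{\rm const}+\Oi.
\end{split}
\end{equation}
Here and below, ``const'' is a number independent of $L$. The trace of $\gamma^*$ is $ZL^3+q+\Oi$ and lies in $\Z+\tr\delta$. It is therefore exactly $ZL^3+q$ for large $L$.

The state $\gamma^*$ is almost self-consistent. Indeed, by \eqref{s} and \eqref{trial},
$$\varrho:=\sigma_{\gamma^*}+\frac{\Delta\Phi}{4\pi}=r(U')-r(\tilde U)+A(\Psi-\Phi)+\frac\kappa{L^3}+\Oi.$$
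On $\Lambda_L$ we have $([\tilde U]+[W])[W]\le C\ps x^{-2}L^{-2}$. Thus \eqref{id2}, Lemma \ref{lem:loc} and \eqref{flat} give
\begin{equation}\label{res}
\|\varrho\|_L\le CL^{-2}.
\end{equation}

\subsubsection*{\bf Step 3: \textit{The energy of the trial state}}
In this step, $\simeq$ means equality up to ${\rm const}+O(L^{-4+\eta})$. We claim that
\begin{equation}\label{energy}
\cG(\gamma^*)\simeq\frac{c\kappa^2}{2L}+\frac12\ps{\tilde s,M\tilde s}.
\end{equation}
Completing the square gives
$$\frac12\|\sigma_{\gamma^*}\|_L^2=\ps{\Phi,\sigma_{\gamma^*}}-\kappa\overline\Phi-\frac1{8\pi}\|\nabla\Phi\|_2^2+\frac12\|\varrho\|_L^2.$$
The derivative of $t\mapsto\tr((H+tU')P^L_{tU'})$ is $\tr(U'P^L_{tU'})$. Hence, by (L2),
$$\tr\big((H+U')P^L_{U'}\big)-\tr(HP_0^L)-\ps{U',\rho_0}=\frac12\ps{U',\chi U'}+\cN(U')+\Oi.$$
Since $\Phi=V$ on $B_\ell$, we have $\ps{\Phi,\nu}\simeq0$ and $\ps{U',\chi U'}\simeq\ps{\Phi,\chi\Phi}$. With \eqref{trial} and \eqref{res}, these identities give
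\begin{equation}\label{en1}
\cG(\gamma^*)\simeq\frac{c\kappa^2}{2L}-\frac12\ps{\Phi,A\Phi}-\kappa\overline\Phi+\cN(\tilde U+W).
\end{equation}

We expand $\cN$ around $\tilde U$ twice. In the supercell, the map $j\mapsto-j$ permutes the cells modulo $L\Z^3$. We apply Lemma \ref{lem:par} with the periodized weights of \eqref{types}. It bounds the right-hand side of \eqref{id3} by
$$C\sum_{j\in\Z^3\cap\Lambda_L}\big(\ps j^{-3+\eta}L^{-4}+\ps j^{-2}L^{-5+\eta}\big)\le CL^{-4+\eta}.$$
In $\R^3$, with the increment $U-\tilde U=V-\tilde V$, the corresponding bound is
$$C\sum_{j\in\Z^3}\big(\ps j^{-3+\eta}(L+|j|)^{-4}+\ps j^{-2}(L+|j|)^{-5+\eta}\big)\le CL^{-4+\eta}.$$
Both increments vanish on $B_\ell$, so that $r(\tilde U)$ may be replaced by $\tilde s$ in the linear terms. Thus
$$\cN(\tilde U+W)\simeq\cN(\tilde U)+\ps{\Phi-\tilde V,\tilde s},\qquad 0\simeq\cN(U)\simeq\cN(\tilde U)+\ps{V-\tilde V,\tilde s}.$$
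Subtracting these relations and inserting the result in \eqref{en1}, we find
$$\cG(\gamma^*)\simeq\frac{c\kappa^2}{2L}+\Big(\ps{\Phi-\overline\Phi,\tilde s}-\frac12\ps{\Phi,A\Phi}\Big)-\ps{V,\tilde s}.$$
The term in parentheses equals $\frac12\ps{\tilde s,K_L\tilde s}-\frac12\ps{\Phi-\Psi,A(\Phi-\Psi)}$, whose last part is $O(L^{-4})$ by \eqref{flat}. Finally, $V=Ks$ and \eqref{stilde} give
$$\ps{V,\tilde s}=\frac12\ps{\tilde s,K\tilde s}+\frac12\ps{s,Ks}-\frac12\ps{s-\tilde s,K(s-\tilde s)}\simeq\frac12\ps{\tilde s,K\tilde s}.$$
Now \eqref{energy} follows from Lemma \ref{lem:K} b).

\subsubsection*{\bf Step 4: \textit{The multipole expansion}}
Define a symmetric kernel $E$ by
\begin{multline*}
M(x,y)=\frac{g(0)}L+\frac{\big(m_2(x)+m_2(y)-m_1(x)\otimes m_1(y)\big):\nabla^2g(0)+h(0)}{L^3}\\+E(x,y).
\end{multline*}
Then $E$ is given by \eqref{M}, with $g$ and $h$ replaced by the even functions
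$$\tilde g=g-g(0)-\tfrac12\xi\cdot\nabla^2g(0)\xi=O(|\xi|^4),\qquad\tilde h=h-h(0)=O(|\xi|^2).$$
Only $|\xi|\le1/2$ matters. We multiply $\tilde g$, $\tilde h$ and the error term by an even cut-off in $\xi$, so that $E$ is defined everywhere. With the weight $\omega(x)=L^{-4}+L^{-5}|x|^2$, differentiation gives
\begin{equation}\label{E}
\begin{gathered}
E(0,0)=O(L^{-4}),\qquad|\nabla_x\nabla_yE(x,y)|\le C\big(\omega(x)+\omega(y)\big),\\
\nabla_xE(x,0)=L^{-2}\nabla m_1(x)\nabla\tilde g(x/L)+O(\omega(x)).
\end{gathered}
\end{equation}

If $f$ is of type $(\ps x\omega,\omega)$, then
\begin{equation}\label{test}
\ps{f,\tilde s}=\kappa f(0)+O(L^{-4+\eta}).
\end{equation}
Indeed, $\ps{f-f(0),s_0}=O(L^{-4})$. In \eqref{cells} the cells with $|j|>L$ contribute $\Oi$, and $\sum_{|j|\le L}\ps j^{-4+\eta}\omega(j)\le CL^{-4+\eta}$.

Let $F=E\tilde s$. By \eqref{E} and symmetry, \eqref{test} applies to $E(0,\cdot)$, so that $F(0)=O(L^{-4+\eta})$. Next, we apply \eqref{id1} and Lemma \ref{lem:loc} to the function $y\mapsto\nabla_xE(x,y)$. This gives
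$$|\nabla F(x)-\kappa\nabla_xE(x,0)|\le C\sum_{|j|\le L}\ps j^{-4}\big(\omega(x)+\omega(j)\big)\le C\omega(x).$$
Hence $F$ is also of type $(\ps x\omega,\omega)$, and \eqref{test} gives $\ps{\tilde s,E\tilde s}=O(L^{-4+\eta})$. Together with \eqref{mom} and \eqref{energy}, this proves that
\begin{equation}\label{expansion}
\cG(\gamma^*)=e_*+\frac{\mathfrak m\kappa^2}{2L}+\frac b{L^3}+O(L^{-4+\eta})
\end{equation}
for some $e_*$ independent of $L$.

\subsubsection*{\bf Step 5: \textit{Lower bound}}
Let $\gamma$ be any supercell state with finite kinetic energy. Set
$$\Theta=\gamma-\gamma^*,\qquad\theta=\tr\Theta,\qquad\tau=\tr(P_+\gamma)+\tr\big(P_-(1-\gamma)\big)\geq0.$$
Expanding the quadratic functional $\cG$ gives the exact identity
\begin{multline}\label{exact}
\cG(\gamma)-\cG(\gamma^*)-\eF\theta\\=\tr(H_\Phi-\eF)\Theta+\beta_L\theta+(\varrho,\rho_\Theta)_L+\frac12D_L(\rho_\Theta,\rho_\Theta).
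\end{multline}
By Step 2, $\tr(H_\Phi-\eF)\Theta\geq2d\tau-\Oi$. Using \eqref{res}, we obtain
\begin{equation}\label{lower}
\cG(\gamma)-\cG(\gamma^*)-\eF\theta\geq2d\tau+\frac14\|\rho_\Theta\|_L^2+\beta_L\theta-CL^{-4}.
\end{equation}

At fixed charge $q$ we have $\theta=0$, so $e_L(q)=\cG(\gamma^*)+O(L^{-4})$ by \eqref{eL}. For a minimizer, \eqref{lower} also gives $\|\rho_\Theta\|_L\le CL^{-2}$. With \eqref{res}, this implies $\|\nabla(V_L-\Phi)\|_2\le CL^{-2}$, which proves the statement on $V_L$.

Now let $\theta$ be free. The blocks $P_\pm\Theta P_\pm$ have a sign, and their trace norms add up to $\tau$. Hence
\begin{equation}\label{theta1}
|\theta-\tr(\Pi_L\Theta)|\le\tau.
\end{equation}
If $\Pi=0$, then $\Pi_L=0$ and the term $\beta_L\theta$ is absorbed by $2d\tau$. In this case $J_L(\eF)=\cG(\gamma^*)-\eF q+O(L^{-4})$.

If $\Pi\ne0$, choose a real $f\in C_c^\infty(\R^3)$ with $\Pi f\Pi=\Pi$. This is possible because the operators $\Pi f\Pi$ form a finite-dimensional real vector space whose closure contains $\Pi$. We compute $\tr(f\Theta)$ in the block decomposition given by $P_-,\Pi_L,P_+$. The diagonal blocks contribute $\tr(\Pi_L\Theta)+O(\tau)+\Oi$. Each off-diagonal block of $\Theta$ has Hilbert-Schmidt norm at most $\sqrt\tau$, since this holds for $P_+\gamma$ and $P_-(1-\gamma)$. The off-diagonal blocks of $f$ are bounded in Hilbert-Schmidt norm, since $P_-$ and $\Pi_L$ have bounded densities. On the other hand,
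$$|\tr(f\Theta)|\le C\|\rho_\Theta\|_L+CL^{-3}|\theta|.$$
With \eqref{theta1}, this gives $|\theta|\le C(\tau+\sqrt\tau+\|\rho_\Theta\|_L)+\Oi$. As $\beta_L=O(L^{-1})$, the right-hand side of \eqref{lower} is at least $-CL^{-2}$. Therefore $J_L(\eF)=\cG(\gamma^*)-\eF q+O(L^{-2})$.

In both cases, \eqref{CDL5} and \eqref{expansion} show that $e_*=J(\eF)+\eF q=e(q)$. This proves i) and ii).

\subsubsection*{\bf Step 6: \textit{Arbitrary charges}}
For every $\epsilon$ in the gap, $e_L(q')\geq J_L(\epsilon)+\epsilon q'$. Since $e$ is convex with slopes in $[\Sigma^+,\Sigma^-]$, it follows that
$$\liminf_{L\to\infty} e_L(q')\geq\sup_{\Sigma^+<\epsilon<\Sigma^-}\big(J(\epsilon)+\epsilon q'\big)=e(q').$$

For the upper bound we may assume that $q'$ is not bound. Suppose that $q'\geq q_+$, the supremum of the bound charges; the other case is the same with holes instead of electrons. Then $e(q')=e(q_+)+\Sigma^-(q'-q_+)$. Fix a bound charge $q$, an integer $n\geq q'-q$, and a small $\varsigma>0$. Cutting off a Bloch wave in large and distant regions, we find orthonormal functions $\psi_1,\dots,\psi_n\in C_c^\infty(\R^3)$ with
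$$\|(H+V-\Sigma^-)\psi_i\|_2+\|\psi_i\|_{12/5}\le\varsigma.$$
For large $L$, $\Phi=V$ on their supports, so $(1-P_+)\psi_i=O(\varsigma)$ in $H^2$. Orthonormalize the $P_+\psi_i$ into functions $\psi_i'$, and take $\Theta=\frac{q'-q}n\sum_i|\psi_i'\rangle\langle\psi_i'|$. By the Sobolev inequality, $\|\rho_\Theta\|_L\le C\|\rho_\Theta\|_{6/5}\le C\varsigma$. Then \eqref{exact} gives
$$\limsup_{L\to\infty} e_L(q')\le e(q)+\Sigma^-(q'-q)+C\varsigma.$$
We conclude by letting $\varsigma\to0$, and then $q\to q_+$.\qed

\subsection{Proof of Proposition \ref{prop:opt}: optimality}

a) Since ${\rm div}(\varepsilon\nabla g)=4\pi$, there is a vector $p$ with $p\cdot\nabla^2g(0)p\ne0$. The function $1$ and the components of $m_1$ are linearly independent. So there is $\nu_0\in C_c^\infty(\R^3)$ with $\int\nu_0=0$ and $\int m_1\nu_0=p$. Take $\nu=t\nu_0$ with $t$ small. The coercivity and continuity estimates of \cite[Cor.~2, Prop.~1]{CDL} give $\|V\|_\infty+\|\nabla V\|_{H^1}=O(t)$. Hence $d$ can be chosen independently of $t$, and $\bar\gamma=P_V$, $\kappa=0$, $s=r(V)-\nu$. By \eqref{id1}, Lemma \ref{lem:loc} and \eqref{osc} applied to $V$, we have $p_1=-tp+O(t^2)$. Thus
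$$b=-\tfrac12t^2\,p\cdot\nabla^2g(0)p+O(t^3)\neq0.$$

b) Let $\phi_L$ be a normalized eigenfunction of $\delta_L$ for the given eigenvalue. For small $|t|$, the perturbation $\Theta=t|\phi_L\rangle\langle\phi_L|$ is admissible. The right-hand side of \eqref{exact} is then at most $\beta_Lt+CL^{-2}|t|+Ct^2$. Choose $t=-\beta_L/(2C)$, and use \eqref{beta} and \eqref{expansion}.

c) Here $e(1)=\Sigma^-$ by \cite[Prop.~3]{CDL}. If $\tr\gamma=ZL^3+1$, then $\cG(\gamma)\geq\Sigma^-+c/(2L)$. For the converse, add to $P_0^L$ a Bloch state $\psi$ of the $(Z+1)$-st band, with quasi-momentum in $\frac{2\pi}L\Z^3$ within $O(L^{-1})$ of a minimum of that band. The band function is semiconcave, since the sum of the first $Z+1$ bands is semiconcave and the sum of the first $Z$ is smooth. So $\psi$ has energy $\Sigma^-+O(L^{-2})$. Its density is $\Z^3$-periodic and $O(L^{-3})$, whence $\||\psi|^2\|_L^2=O(L^{-3})$.\qed

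\appendix
\section{Proof of Lemma \ref{lem:K}}

Since $|\chi(x,y)|\le C\mathsf k(x-y)$, the fibers of $\chi$ are analytic in $k$ and bounded on every $L^p_{\rm per}(\Gamma)$. They are nonpositive, so $A_k\geq|k|^2/(4\pi)$ for $k\in\Gamma^*$. At $k=0$, the fiber is at least $-\Delta/(4\pi)$ and annihilates the constants. Its lowest eigenvalue is therefore simple, and $\lambda(k)$ and $u_k$ are real-analytic near $0$. Complex conjugation gives $\lambda(-k)=\lambda(k)$ and $u_{-k}=\overline{u_k}$. By elliptic regularity, $k\mapsto u_k$ is smooth with values in $C^1$. This proves \eqref{bloch}, with $\varepsilon\geq1$.

Let $\vartheta$ be an even cut-off, equal to $1$ near $0$ and with small support. We write
$$A_k^{-1}=\frac{\vartheta(k)}{\lambda(k)}|u_k\rangle\langle u_k|+K^{\rm reg}_k,\qquad K=S+K^{\rm reg}.$$
The family $K^{\rm reg}_k$ is smooth in $k$. At $k=0$ it is the inverse of the fiber on functions with zero mean, extended by zero on the constants. We have
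$$S(x,y)=\int e^{ik\cdot(x-y)}\,\vartheta(k)\frac{u_k(x)\overline{u_k(y)}}{\lambda(k)}\frac{dk}{(2\pi)^3}.$$
By Poisson summation, $K_L(x,y)=S_L(x,y)+\sum_{n\in\Z^3}K^{\rm reg}(x,y+Ln)$. Here $S_L$ is the Riemann sum of the above integral over $\frac{2\pi}L\Z^3\setminus\{0\}$. We set $M=S_L-S$, which is real and symmetric.

\subsubsection*{The regular part}
Smoothness in $k$ implies that $\|\1_{\Gamma+i}K^{\rm reg}\1_{\Gamma+j}\|$ decays faster than any power of $|i-j|$. Also $AK^{\rm reg}=1-\Xi$, where $\Xi$ has the fibers $\vartheta(k)|u_k\rangle\langle u_k|$, hence a bounded and rapidly decaying kernel. With $Y=(1-\Delta/4\pi)^{-1}$, this reads
$$K^{\rm reg}=Y(1-\Xi)+Y(1+\chi)K^{\rm reg}.$$
Insert the adjoint identity in the right-hand side. The kernel of $Y$ is square-integrable with an exponential weight, so $K^{\rm reg}-Y$ has a bounded and rapidly decaying kernel. Differentiating the displayed identity, we then get, for all $n$,
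$$|K^{\rm reg}(x,y)|+|x-y|\,|\nabla_xK^{\rm reg}(x,y)|\le C_n|x-y|^{-1}\ps{x-y}^{-n}.$$
It remains to prove the lemma for $S$ and $M$.

\subsubsection*{The singular part}
We say that $f$ has \emph{order} $m\geq-2$ if $|\partial^\gamma f(k)|\le C_\gamma|k|^{m-|\gamma|}$ for all $\gamma$ and $k\neq0$. Let $\check f(x)=(2\pi)^{-3}\int f(k)e^{ik\cdot x}dk$. Split $f=f_<+f_>$, with $f_<(k)=\zeta(Rk)f(k)$. A direct estimate and integration by parts give
\begin{equation}\label{symb}
|\check f_<(x)|\le CR^{-m-3},\qquad|\check f_>(x)|\le C_nR^{-m-3}(R/|x|)^n\quad(n>m+3).
\end{equation}
The choice $R=|x|$ yields $|\check f(x)|\le C|x|^{-m-3}$. For $R=L$, the function $f_<$ vanishes on $\frac{2\pi}L\Z^3\setminus\{0\}$. Poisson summation then gives, for $x/L\in[-\frac34,\frac34]^3$,
\begin{multline}\label{riemann}
\frac1{L^3}\sum_{k\in\frac{2\pi}L\Z^3\setminus\{0\}}f(k)e^{ik\cdot x}-\check f(x)\\=\sum_{n\in\Z^3\setminus\{0\}}\check f_>(x+Ln)-\check f_<(x)=O(L^{-m-3}).
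\end{multline}
If $f$ is homogeneous of degree $m$, the left-hand side is $L^{-m-3}\cZ[f](x/L)$, and the same formula shows that $\cZ[f]$ is smooth on $(-1,1)^3$. The transform of $(1-\vartheta)f$ and its derivatives decay rapidly away from the origin. So replacing $f$ by $\vartheta f$ changes \eqref{riemann} and its derivatives by $\Oi$.

By \eqref{bloch}, the function $u_k(x)\overline{u_k(y)}/\lambda(k)$ equals
\begin{multline*}
\frac{4\pi}{k\cdot\varepsilon k}\Big(1+ik\cdot\big(w_1(x)-w_1(y)\big)\\-k\cdot\big(w_2(x)+w_2(y)-w_1(x)\otimes w_1(y)\big)k\Big)
-\frac{4\pi\lambda_4(k)}{(k\cdot\varepsilon k)^2}
\end{multline*}
plus a remainder. After multiplication by $\vartheta$, this remainder has order $1$, uniformly in $x,y$. So do its derivatives $\nabla_x$, $\nabla_y$ and $\nabla_x\nabla_y$. A derivative falling on $e^{ik\cdot(x-y)}$ only raises the order. Applying \eqref{riemann} to each term proves \eqref{M} and its differentiated versions.

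For a), note that $S$ and $\nabla_xS$ are bounded. The symbol of $S$ is $4\pi\vartheta/(k\cdot\varepsilon k)$ up to order $-1$. The symbol of $\nabla_xS$ is $4\pi\vartheta\,\nabla m_1(x)\,ik/(k\cdot\varepsilon k)$ up to order $0$. Since $\Ge$ is the inverse Fourier transform of $4\pi/(k\cdot\varepsilon k)$, the claim follows from \eqref{symb}.\qed

\end{document}
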